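\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\lap}{\Delta}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The $p$-Poisson equation in the plane\\ by Morrey's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\textsf{We give a short, direct proof of the H\"older estimate of Lindgren and Lindqvist for the gradient of a planar solution of
$$
\lap_p v=h,\quad h\in L^q,
$$
in the full range $1<p<\infty$, $2<q\leq\infty$. It rests on one differential inequality for the Dirichlet integral and uses no $p$-harmonic functions.}
\end{abstract}

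\section{Introduction}
With two independent variables, the integral of a Jacobian over a disc is controlled by Wirtinger's inequality on the bounding circle. This is the basis of the classical H\"older estimates for uniformly elliptic equations in the plane, which go back to Morrey \cite{Mor38}. We show that the same device yields the sharp regularity for the $p$-Poisson equation
\begin{equation}\label{eq:pp}
\lap_p v\equiv\div(|\nabla v|^{p-2}\nabla v)=h,\qquad 1<p<\infty,
\end{equation}
in a bounded domain $\Omega\subset\R^2$. Solutions belong to $W^{1,p}_{\text{loc}}(\Omega)$ and satisfy the equation in the sense of distributions. The calculations are done for the usual non-degenerate approximation
\begin{equation}\label{eq:reg}
\div(\mu^{p-2}\nabla v)=h,\qquad \mu=\sqrt{\e^2+|\nabla v|^2},\quad 0<\e\leq1.
\end{equation}
From regularity theory we take only the following classical fact, see \cite[Chapters 4 and 5]{LU68}. Its sole role is to let us differentiate.

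\begin{prop}\label{prop:smooth}
If $\e>0$ and $h\in C^\infty(U)$, then every weak solution $v\in W^{1,p}(U)$ of \eqref{eq:reg} in the open set $U$ belongs to $C^\infty(U)$.
\end{prop}

For $0<s<1$ we write
$$
[u]_{C^s(K)}=\sup_{z\neq z'\in K}\frac{|u(z)-u(z')|}{|z-z'|^s},\qquad \|u\|_{C^s(K)}=[u]_{C^s(K)}+\sup_K|u|.
$$
The function $v=|z|^{1+s}$ has $\lap_pv=c|z|^{s(p-1)-1}$, which is in $L^q$ near the origin as soon as $s>(1-2/q)/(p-1)$. Hence, for $p\geq2$ and finite $q$, the exponent below cannot be raised.

\begin{definition}\label{def:beta}
For $2<q<\infty$ put $\alpha=1-\frac2q$ and
$$
\beta=1+\alpha\quad\text{if }1<p<2,\qquad\quad \beta=1+\frac{\alpha}{p-1}\quad\text{if }p\geq2.
$$
For $q=\infty$, fix any $\beta$ with $1<\beta<\min\bigl(2,\frac{p}{p-1}\bigr)$.
\end{definition}

The theorem to be proved is due to Lindgren and Lindqvist \cite{LL17}.

\begin{thm}\label{thm:main}
Let $2<q\leq\infty$ and let $v$ solve \eqref{eq:pp} in $\Omega$ with $h\in L^q(\Omega)$. Then $\nabla v\in C^{\beta-1}_{\text{loc}}(\Omega)$, and on each compact $K\subset\Omega$
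$$
[\nabla v]_{C^{\beta-1}(K)}\leq C\max\left(\|h\|_{L^q(\Omega)}^{\frac1{p-1}},\|v\|_{L^\infty(\Omega)}\right),
$$
where $C$ depends only on $p$, $q$, $\beta$ and the sets $K\subset\Omega$.
\end{thm}

The proof in \cite{LL17} starts from the $C^{1,\kappa}$-theory of the degenerate equation. Where the gradient is small, it uses a blow-up, Liouville theorems for $p$-harmonic functions and an iteration. Where the gradient is large, it uses linear $W^{2,q}$-estimates. It is remarked there that potential estimates, such as those in \cite{KM12}, offer another route. Ara\'ujo, Teixeira and Urbano \cite{ATU17} reached the endpoint $\beta=p/(p-1)$ for $q=\infty$, $p>2$, which is not part of Theorem \ref{thm:main} and is not treated here. Ara\'ujo and Zhang \cite{AZ20} allowed variable coefficients, and Balci, Diening and Weimar \cite{BDW20} obtained sharp estimates for the flux $|\nabla v|^{p-2}\nabla v$ when $p\geq2$. All these works transfer regularity from the homogeneous equation, by compactness or by comparison.

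We work with the inhomogeneous equation itself, and need no blow-up, comparison, iteration or singular integrals. Morrey's argument is applied once if $p\geq2$, to the gradient damped below the variable level $|z-z_0|^{\beta-1}$. It is applied twice if $p<2$, first to the flux and then to the gradient, the first estimate serving as the right-hand side for the second.

\emph{Attribution:} The lemmas of Section 2 are known in substance. Lemma \ref{lem:decay} is Morrey's estimate with an inhomogeneous term, as developed by Nirenberg \cite{Nir53} and by Finn and Serrin \cite{FS58}; see also \cite[Section 12.1]{GT01}. The inequalities of Lemma \ref{lem:belt} go back, for $h=0$, to Bojarski and Iwaniec \cite{BI87} and to the duality in \cite{AL88}. An inhomogeneous Beltrami system for the flux is used by Mercuri \cite{Mer26} to study unique continuation. The comparison of $|\nabla v|$ with $r^{\beta-1}$ is taken from \cite{LL17}, and the freezing of coefficients is standard. What we have not found elsewhere is the way these tools are put to use in Section 3.

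\section{Auxiliary results for the Dirichlet integral}
Let $z=x+iy$ and let $B_r(z_0)$ be the open disc, with $B_r=B_r(0)$. Matrices carry the operator norm. Thus a complex function $g$ has differential of norm $|Dg|=|g_z|+|g_{\bar z}|$ and Jacobian $J=|g_z|^2-|g_{\bar z}|^2$. The area element $dx\,dy$ is omitted.

H\"older continuity will be read off from the textbook criterion of Campanato \cite{Cam63} and Morrey. Let $u$ be continuous in a bounded open set $U$ with $\|u\|_{L^1(U)}\leq M$, let $K\subset U$ be compact, and let $0<\sigma<1$ and $0<R<\dist(K,\dd U)$. If
\begin{equation}\label{eq:camp}
\inf_c\iint_{B_r(z_0)}|u-c|^2\leq Mr^{2+2\sigma}\qquad(z_0\in K,\ 0<r\leq R),
\end{equation}
then $\|u\|_{C^\sigma(K)}\leq C(\sigma,R,M)$. By Poincar\'e's inequality, \eqref{eq:camp} may be replaced by $\iint_{B_r(z_0)}|Du|^2\leq Mr^{2\sigma}$. We call this version Morrey's lemma.

\begin{lemma}\label{lem:decay}
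Let $0\leq k<1$ and $0<\sigma<\frac{1-k}{1+k}$. Suppose that $g$ is Lipschitz in $B_R$ and that
$$
|g_{\bar z}|\leq k|g_z|+H\quad\text{a.e.},\qquad \iint_{B_R}|g|^2\leq M,\qquad \iint_{B_r}H^2\leq Mr^{2\sigma}
$$
for all $r\leq R$, where $H\geq0$. Then
$$
\iint_{B_r}|Dg|^2\leq C(k,\sigma,R,M)\,r^{2\sigma}\qquad(0<r\leq R/2).
$$
\end{lemma}

\begin{proof}
Take $\eta\in C_0^\infty(B_R)$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_{R/2}$. Then $\eta g$ satisfies the hypotheses with $H+|g||\nabla\eta|$ in place of $H$ and a larger $M$, since the new term vanishes in $B_{R/2}$. So we may assume that $g$ has compact support in $B_R$.

The pointwise hypothesis is the same as
$$
(1-k)|Dg|\leq(1+k)(|g_z|-|g_{\bar z}|)+2H.
$$
Fix $\tau$ with $\sigma<\tau<\frac{1-k}{1+k}$. Multiplying by $|Dg|/(1+k)$ and using Young's inequality, we get $\tau|Dg|^2\leq J+CH^2$. Hence $I(r)=\iint_{B_r}|Dg|^2$ satisfies
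$$
\tau I(r)\leq\iint_{B_r}J+Cr^{2\sigma}.
$$
In particular $I(R)\leq C$, because $\iint_{B_R}J=0$. Write $g(re^{i\theta})=\sum c_me^{im\theta}$. The formulas of Green and Parseval give, for a.e.\ $r$,
$$
\iint_{B_r}J=\pi\sum m|c_m|^2\leq\pi\sum m^2|c_m|^2=\frac12\int_0^{2\pi}|g_\theta|^2\,d\theta\leq\frac r2I'(r).
$$
Therefore $(r^{-2\tau}I(r))'\geq-Cr^{2\sigma-2\tau-1}$. Integration from $r$ to $R$ yields $I(r)\leq(r/R)^{2\tau}I(R)+Cr^{2\sigma}\leq Cr^{2\sigma}$.
\end{proof}

For a smooth solution of \eqref{eq:reg}, introduce the complex gradient, the complex flux and a vector of length less than one:
$$
f=v_x-iv_y,\qquad F=\mu^{p-2}f,\qquad n=\frac{\nabla v}{\mu}.
$$
The equation then reads
\begin{equation}\label{eq:nondiv}
\lap v+(p-2)\langle D^2v\,n,n\rangle=\mu^{2-p}h.
\end{equation}

\begin{lemma}\label{lem:belt}
With $k=|p-2|/p$, so that $\frac{1-k}{1+k}=\min\bigl(p-1,\frac1{p-1}\bigr)$, we have
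$$
|f_{\bar z}|\leq k|f_z|+\mu^{2-p}|h|,\qquad |F_{\bar z}|\leq k|F_z|+|h|.
$$
\end{lemma}

\begin{proof}
The moduli involved are unchanged by a rotation of the coordinates, so let $v_y=0$ at the point considered. There \eqref{eq:nondiv} becomes $av_{xx}+v_{yy}=\mu^{2-p}h$, where $a=1+(p-2)|n|^2$ lies between $1$ and $p-1$. In particular $|a-1|/(a+1)\leq k$. Differentiation gives
\begin{align*}
2f_{\bar z}&=v_{xx}+v_{yy},& 2F_{\bar z}&=\mu^{p-2}\bigl(av_{xx}+v_{yy}+i(a-1)v_{xy}\bigr),\\
2f_z&=v_{xx}-v_{yy}-2iv_{xy},& 2F_z&=\mu^{p-2}\bigl(av_{xx}-v_{yy}-i(a+1)v_{xy}\bigr).
\end{align*}
Both inequalities follow, since
$$
f_{\bar z}=\frac{\mu^{2-p}h}{a+1}-\frac{a-1}{a+1}\operatorname{Re}f_z,\qquad F_{\bar z}=\frac h2-i\,\frac{a-1}{a+1}\operatorname{Im}F_z.\qedhere
$$
\end{proof}

\section{The oscillation of the gradient}
The heart of the matter is an estimate which does not depend on $\e$.

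\begin{prop}\label{prop:apriori}
Let $2<q<\infty$. Suppose that $v\in C^\infty(U)$ solves \eqref{eq:reg} in a bounded open set $U$ and that
$$
\|\nabla v\|_{L^p(U)}+\|h\|_{L^q(U)}\leq M.
$$
Then $\|\nabla v\|_{C^{\beta-1}(K)}\leq C(p,q,M,K,U)$ for each compact $K\subset U$.
\end{prop}

\begin{proof}
Put $R=\min\bigl(1,\frac13\dist(K,\dd U)\bigr)$. All constants $C$ depend only on $p$, $q$, $M$, $K$ and $U$. Note that $\|\mu\|_{L^p(U)}\leq C$.

\medskip
\noindent{\bf Case $p\geq2$:} Let $\sigma=\beta-1=\alpha/(p-1)$. Fix a point of $K$ and take it as the origin. The first inequality of Lemma \ref{lem:belt} is useless where $\mu$ is small, so there we pass to the second one. Define
$$
\lambda=|z|^\sigma,\qquad g=\frac{F}{\max(\mu,\lambda)^{p-2}}=
\begin{cases}
f&\text{if }\mu\geq\lambda,\\
\lambda^{2-p}F&\text{if }\mu<\lambda.
\end{cases}
$$
Since $\mu\geq\e$, we have $g=f$ near the origin, and $g$ is Lipschitz in $B_R$. Moreover,
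$$
|g|\leq|f|,\qquad |g-f|\leq\lambda.
$$
We claim that, almost everywhere,
$$
|g_{\bar z}|\leq k|g_z|+H,\qquad H=\lambda^{2-p}|h|+(p-2)|\nabla\lambda|.
$$
On the set $\{\mu\geq\lambda\}$ we have $Dg=Df$ a.e.\ and $\mu^{2-p}\leq\lambda^{2-p}$, so the claim is contained in Lemma \ref{lem:belt}. On the open set $\{\mu<\lambda\}$ we have $|F|\leq\lambda^{p-1}$. Hence $g_z$ and $g_{\bar z}$ differ from $\lambda^{2-p}F_z$ and $\lambda^{2-p}F_{\bar z}$ by at most $\frac12(p-2)|\nabla\lambda|$, and the claim follows from the inequality for $F$.

Now $\iint_{B_r}|\nabla\lambda|^2=\pi\sigma r^{2\sigma}$, and by H\"older's inequality
$$
\iint_{B_r}\lambda^{2(2-p)}h^2\leq\|h\|_{L^q(U)}^2\left(\iint_{B_r}|z|^{-2\frac{p-2}{p-1}}\right)^\alpha\leq Cr^{\frac{2\alpha}{p-1}}=Cr^{2\sigma}.
$$
Also $\iint_{B_R}|g|^2\leq\iint_U|\nabla v|^2\leq C$, and $\sigma<\frac1{p-1}=\frac{1-k}{1+k}$. So Lemma \ref{lem:decay} applies. With Poincar\'e's inequality it gives, for $r\leq R/2$,
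$$
\inf_c\iint_{B_r}|f-c|^2\leq2\iint_{B_r}\lambda^2+Cr^2\iint_{B_r}|Dg|^2\leq Cr^{2+2\sigma}.
$$
This is \eqref{eq:camp} for $f$, and the case is complete.

\medskip
\noindent{\bf Case $1<p<2$:} We begin with the flux. Put
$$
\gamma=(p-1)\alpha,\qquad W=\mu^{p-2}|D^2v|,\qquad K'=\{z:\dist(z,K)\leq R\}.
$$
The vector field $\mu^{p-2}\nabla v=\mu^{p-1}n$, whose complex form is $F$, has the differential $\mu^{p-2}\bigl(\mathrm{Id}+(p-2)\,n\otimes n\bigr)D^2v$. Hence
$$
(p-1)W\leq|DF|\leq W,\qquad\text{and also}\quad|\nabla\mu^{p-1}|\leq W.
$$
In the discs centered at $z_0\in K'$, H\"older's inequality gives $\iint_{B_r(z_0)}h^2\leq Cr^{2\alpha}\leq Cr^{2\gamma}$ for $r\leq R$. Further, $\iint_U|F|^2\leq C$ since $2(p-1)<p$, and $\gamma<p-1=\frac{1-k}{1+k}$. Lemmas \ref{lem:decay} and \ref{lem:belt}, applied to $F$, show that
\begin{equation}\label{eq:W}
\iint_{B_r(z_0)}W^2\leq Cr^{2\gamma}\qquad(z_0\in K',\ r\leq R/2).
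\end{equation}
By Morrey's lemma, $\mu^{p-1}n$ and $\mu^{p-1}$ have $C^\gamma(K')$-norms at most $C$. Fix a point of $K$, take it as the origin and put $n_0=n(0)$. The function $\mu^{p-1}n-\mu^{p-1}n_0$ vanishes at the origin, so
\begin{equation}\label{eq:n}
\mu\leq C\quad\text{and}\quad\mu^{p-1}|n-n_0|\leq C|z|^\gamma\qquad\text{in }B_R.
\end{equation}

Next we freeze the coefficients. Rotate the coordinates so that $n_0$ is parallel to the $x$-axis, and let $a=1+(p-2)|n_0|^2\in[p-1,1]$. By \eqref{eq:nondiv},
$$
|av_{xx}+v_{yy}|\leq\mu^{2-p}|h|+2|n-n_0||D^2v|.
$$
Let $\delta=(p-1)/(2q)$. At the points where $|n-n_0|>\delta$, estimate \eqref{eq:n} forces $\mu\leq C|z|^\alpha$, so that $|D^2v|=\mu^{2-p}W\leq C|z|^{\alpha-\gamma}W$. Thus, everywhere in $B_R$,
\begin{equation}\label{eq:frozen}
|av_{xx}+v_{yy}|\leq2\delta|D^2v|+H,\qquad H=C\bigl(|h|+|z|^{\alpha-\gamma}W\bigr).
\end{equation}
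By \eqref{eq:W}, the error term has exactly the required decay:
$$
\iint_{B_r}H^2\leq Cr^{2\alpha}+Cr^{2(\alpha-\gamma)}r^{2\gamma}\leq Cr^{2\alpha}\qquad(r\leq R/2).
$$

Finally, set $T(x,y)=(\sqrt a\,x,y)$, $w=v\circ T$ and $g=w_x-iw_y$. Then $B_{(p-1)r}\subset T(B_r)\subset B_r$, and
$$
2g_{\bar z}=\lap w=(av_{xx}+v_{yy})\circ T,\qquad (p-1)\,|D^2v|\circ T\leq|D^2w|=|Dg|.
$$
So \eqref{eq:frozen} gives $|g_{\bar z}|\leq\frac1{2q}(|g_z|+|g_{\bar z}|)+\frac12H\circ T$, whence
$$
|g_{\bar z}|\leq k'|g_z|+H\circ T,\qquad k'=\frac1{2q-1}.
$$
Here $\frac{1-k'}{1+k'}=1-\frac1q>\alpha$, and $|g|\leq C$ by \eqref{eq:n}. Lemma \ref{lem:decay} in $B_{R/2}$, with $\sigma=\alpha$, yields
$$
\iint_{B_{(p-1)r}}|D^2v|^2\leq C\iint_{B_r}|Dg|^2\leq Cr^{2\alpha}\qquad(r\leq R/4).
$$
The center was an arbitrary point of $K$, and so $\|\nabla v\|_{C^\alpha(K)}\leq C$ by Morrey's lemma.
\end{proof}

\section{Proof of the main theorem}
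It remains to let $\e\to0$ and to normalize.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $q<\infty$. Indeed, each $\beta$ admitted for $q=\infty$ is the exponent of some finite $q$, and $\|h\|_{L^q(\Omega)}\leq|\Omega|^{1/q}\|h\|_{L^\infty(\Omega)}$. Enlarging $K$, we also assume that it is the closure of an open set. Choose an open set $U$ with $K\subset U\Subset\Omega$, and a number $M$ with
$$
\|\nabla v\|_{L^p(U)}+\|h\|_{L^q(U)}\leq M.
$$
Let $h_0=h$, and let $h_\e$ be the mollifications of $h\chi_U$. Let $v_\e$ minimize
$$
E_\e(w)=\iint_U\left(\frac1p\bigl(\e^2+|\nabla w|^2\bigr)^{p/2}+h_\e(w-v)\right)
$$
in $v+W^{1,p}_0(U)$. The last term is controlled by Sobolev's embedding $W^{1,p}_0(U)\subset L^2(U)$. By strict convexity, $v$ is the only minimizer of $E_0$. For $0<\e\leq1$, the function $v_\e$ solves \eqref{eq:reg} with right-hand side $h_\e$, and it is smooth by Proposition \ref{prop:smooth}. The inequality $E_\e(v_\e)\leq E_\e(v)$ gives
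$$
\|\nabla v_\e\|_{L^p(U)}^p\leq C+C\|\nabla v_\e-\nabla v\|_{L^p(U)},
$$
and hence $\|\nabla v_\e\|_{L^p(U)}\leq C(p,q,M,U)$. Along a sequence $\e\to0$, the functions $v_\e-v$ converge weakly in $W_0^{1,p}(U)$ and in $L^2(U)$, say to $w-v$. Since $h_\e\to h$ in $L^2(U)$, lower semicontinuity shows that
$$
E_0(w)\leq\liminf E_\e(v_\e)\leq\lim E_\e(v)=E_0(v).
$$
Thus $w=v$. Proposition \ref{prop:apriori} for $v_\e$ and the Arzel\`a--Ascoli theorem now imply
\begin{equation}\label{eq:final}
\|\nabla v\|_{C^{\beta-1}(K)}\leq C(p,q,M,K,U).
\end{equation}
In particular, $\nabla v\in C^{\beta-1}_{\text{loc}}(\Omega)$.

For the stated estimate, let $N$ be the maximum on its right-hand side. We may assume that $0<N<\infty$. Since $v/N$ solves \eqref{eq:pp} with right-hand side $h/N^{p-1}$, it suffices to treat $N=1$. Take $\eta\in C_0^\infty(\Omega)$ with $0\leq\eta\leq1$ and $\eta=1$ in $U$. Testing the equation with $\eta^pv$ gives Caccioppoli's inequality
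$$
\iint_U|\nabla v|^p\leq C(p)\iint_\Omega\bigl(|\nabla\eta|^p|v|^p+|hv|\bigr)\leq C(p,q,U,\Omega).
$$
So $M$ can be chosen to depend only on $p$, $q$, $U$ and $\Omega$, and \eqref{eq:final} is the desired bound.
\end{proof}

\end{document}
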